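\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cf}{c^{\rm fin}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Superreflexivity and the Radon-Nikod\'ym property for dual spaces:
exact finite representability and the range of distortions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\sc Abstract:} Ostrovskii (2015) proved that if a metric space $M$
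embeds into every nonseparable dual of a separable Banach space, then its
finite subsets embed with bounded distortion into each non-superreflexive
space $X$. He did so by finding such a dual which is crudely finitely
representable in $X$, and he asked whether `crudely' can be removed. We show
that it can, so that the passage to $X$ involves no loss in distortion. We
then show that the bound on the distortion can depend on $X$ in an essentially
arbitrary way: along the Pisier--Xu scale of nonreflexive spaces of type 2,
every lower semicontinuous function with values in $[1,\infty]$ is, up to
absolute constants, the distortion of the finite subsets of a compact metric
space. In particular, the bound in Ostrovskii's theorem cannot be made
independent of $X$, and its hypothesis cannot be restricted to fewer than
continuum many duals.\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} 46B85 (primary),
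46B07, 46B22 (secondary).

\section{Introduction}

Diamond graphs characterize both superreflexivity \cite{JS09} and the
Radon-Nikod\'ym property (RNP) of dual spaces \cite{Ost14}. A general reason
for this was found by Ostrovskii \cite{Ost15}. Our purpose is to prove an
exact form of his theorem and to determine its limits.

All Banach spaces are real. For a metric space $M$ and a Banach space $X$, let
$c_X(M)\in[1,\infty]$ be the infimum of the distortions of embeddings of $M$
into $X$, and let
\[\cf_X(M)=\sup\{c_X(F):F\subset M\text{ is finite}\}.\]
The diamond $D_0$ is an edge of length 1, and $D_{n+1}$ arises when each edge
of $D_n$ is replaced by two parallel paths, each made of two edges of half the
length. The vertex sets increase isometrically, and $D_\omega$ is their union.

\begin{theorem}\label{T:Diamond}
{\rm(a) \cite{JS09}} A Banach space $X$ is non-superreflexive if and only if
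$\cf_X(D_\omega)<\infty$. In this case $\cf_X(D_\omega)\le8$ {\rm\cite{OR17}}.

{\rm(b) \cite{Ost14}} A dual space $X$ fails the {\rm RNP} if and only if
$c_X(D_\omega)<\infty$.
\end{theorem}

A space $Y$ is {\it crudely finitely representable} in $X$ if, for some $C$,
each finite-dimensional subspace of $Y$ is $C$-isomorphic to a subspace of
$X$. It is {\it finitely representable} in $X$ if every $C>1$ will do.

\begin{theorem}[\cite{Ost15}]\label{T:Ost}
{\rm(a)} If $X$ is non-superreflexive, then there is a separable $Z$ such that
$Z^*$ is nonseparable and crudely finitely representable in $X$.

{\rm(b)} Consequently, if $c_{Z^*}(M)<\infty$ for all separable $Z$ with
nonseparable dual, then $\cf_X(M)<\infty$ for all non-superreflexive $X$.
\end{theorem}

The problem of removing the word `crudely' is raised in
\cite[Section 2]{Ost15}. Our first result solves it, and turns (b) into an
identity.

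\begin{theorem}\label{T:Exact}
Let $X$ be a non-superreflexive Banach space.

{\rm(a)} For each separable space $Y$ finitely representable in $X$ there is a
separable space $Z$ such that $Z^*$ is nonseparable, $Z^*$ contains $Y$
isometrically, and each of $Z^*$ and $X$ is finitely representable in the
other.

{\rm(b)} For each separable metric space $M$,
\[\cf_X(M)=\min_Z c_{Z^*}(M),\]
where $Z$ runs over the separable spaces whose duals are nonseparable and
finitely representable in $X$.
\end{theorem}

The proof is short: a theorem of Heinrich and Mankiewicz takes the place of
the transfinite duals used in \cite{Ost15}. The route suggested in
\cite{Ost15} was to show that a space of nontrivial type with an equal signs
additive (ESA) basis is isometric to a dual. This route is closed, as we show
in Section \ref{S:ESA}.

\begin{proposition}\label{P:ESA}
There is a Banach space of type $2$ with an {\rm ESA} basis which is not
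isometric to a dual space.
\end{proposition}

For binary trees \cite{Bou86} and for diamonds of any finite branching
\cite{OR17}, the distortion in a non-superreflexive space is bounded by an
absolute constant. Since Theorem \ref{T:Exact} removes the loss depending on
$X$, one may hope that the bound in Theorem \ref{T:Ost}(b) depends on $M$
alone. One may also hope that a few duals suffice in its hypothesis. Both are
true when $M$ is a Banach space, since one dual of type 2 and one of cotype 2
already force $M$ to be isomorphic to a Hilbert space (cf.\
\cite[Section 1]{Ost15}). Our second result shows that both fail for metric
spaces.

For a finitely supported real sequence $x$ put $x(I)=\sum_{i\in I}x_i$ and
$\|x\|_s=\max_I|x(I)|$, where $I$ runs over intervals. For $t>0$ let
\[V_t(x)=\max_{\mathcal I}\sum_{I\in\mathcal I}\big(|x(I)|-t\big),\]
where $\mathcal I$ runs over the finite, possibly empty, families of disjoint
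intervals. This is the truncated variation (see \cite{Loc13}) of the partial
sums of $x$. For $2<q<\infty$, let $X_q$ be the completion of the finitely
supported sequences in the norm
\[\|x\|_{X_q}=\Big(\int_0^\infty V_t(x)\,t^{q-2}\,dt\Big)^{1/q}.\]
This norm is equivalent to one studied by Pisier and Xu \cite{PX87}. The space
$X_q$ is nonreflexive, of type 2 and of cotype $q$; see Section
\ref{S:Exponent}.

\begin{definition}
We call $r\in[1,\infty]$ an {\it exponent} of $X$ if for all $m,k\in\N$ there
is a linear map $S:(\R^m)^k\to X$ such that
\[\big\|(\|x^l\|_s)_{l\le k}\big\|_r\le\|S(x^1,\dots,x^k)\|
\le5\,\big\|(\|x^l\|_1)_{l\le k}\big\|_r.\]
\end{definition}

Every non-superreflexive space has an exponent, and $q$ is an exponent of
$X_q$ (Lemma \ref{L:Exponent}).

\begin{theorem}\label{T:Profile}
There is an absolute constant $C$ with the following property. Let
$\Omega:(2,\infty)\to[1,\infty]$ be lower semicontinuous, and put $\Omega=1$
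on $[1,2]\cup\{\infty\}$. Then there is a compact metric space
$M\supset D_\omega$ such that:

{\rm(a)} $\frac1{18}\Omega(q)\le\cf_{X_q}(M)\le C\,\Omega(q)$ for all
$q\in(2,\infty)$;

{\rm(b)} $\cf_X(M)\le C\,\Omega(r)$ for each Banach space $X$ with exponent
$r$;

{\rm(c)} $c_X(M)<\infty$ for each dual space $X$ which fails the {\rm RNP} and
has an exponent $r$ with $\Omega(r)<\infty$.
\end{theorem}

\begin{corollary}
There is a compact metric space $M$ which admits a bilipschitz embedding into
a dual space exactly when that space fails the {\rm RNP}, and for which
$\cf_X(M)$ is unbounded as $X$ runs over the non-superreflexive spaces. It is
unbounded even over those nonseparable duals of separable spaces which have
type $2$ and cotype $4$.
\end{corollary}

\begin{proof}
Take $\Omega(q)=1+|q-3|^{-1}$ for $q\ne3$ and $\Omega(3)=1$. As $\Omega$ is
finite everywhere, the first assertion follows from Theorems
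\ref{T:Profile}(c) and \ref{T:Diamond}(b). Also $\cf_{X_q}(M)\to\infty$ as
$q\downarrow3$. By Theorem \ref{T:Exact}(a) we can replace $X_q$ by a
nonseparable dual of a separable space without changing its type, its cotype
or $\cf_{X_q}(M)$.
\end{proof}

\begin{corollary}
For each family of fewer than continuum many dual spaces without the
{\rm RNP} there is a compact metric space $M$ which admits a bilipschitz
embedding into every member of the family, while $\cf_X(M)=\infty$ for some
nonreflexive space $X$.
\end{corollary}

\begin{proof}
Choose one exponent for each member, and then $p\in(2,\infty)$ different from
all of them. Take $\Omega(q)=1+|q-p|^{-1}$, with $\Omega(p)=\infty$, and
$X=X_p$.
\end{proof}

\begin{remark}
It follows that continuum many spaces $Z$ are needed in Theorem
\ref{T:Ost}(a). This is the largest possible number, since there are only
continuum many separable Banach spaces up to isometry.
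\end{remark}

Our examples consist of Euclidean sheets glued together at points on many
scales, in the spirit of Laakso \cite{Laa00}. To embed them we use the
lexicographic ordering of \cite{Bou86,JS09} and the idea of Ostrovskii and
Randrianantoanina \cite{OR17} of placing random copies of an embedding in
successive blocks of an ESA basis. The lower estimate uses a martingale of
derivatives, as in \cite{Ost14}, and a pigeonhole choice of scale, as in
coarse differentiation \cite{LR10}. Its new ingredient is Lemma
\ref{L:Rigid}, which substitutes for uniform convexity in $X_q$. Background on
superreflexivity and on the Pisier--Xu spaces can be found in \cite{Pis16}.

\section{Proof of Theorem \ref{T:Exact}}

We need the following result.

\begin{theorem}[\cite{HM82}, see also \cite{SY89}]\label{T:HM}
Each separable subspace of a Banach space $G$ is contained in a separable
closed subspace $Z\subset G$ for which there is a linear isometric embedding
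$Z^*\to G^*$ sending each functional to one of its extensions.
\end{theorem}

Let $U$ be an ultrapower of $X$ along a free ultrafilter on $\N$. It is
finitely representable in $X$, and it contains isometric copies of $X$ and $Y$
\cite{Hei80}. The Banach--Mazur compacta are separable, so there is a
separable subspace $U_0\subset U$ containing $Y$ in which $X$ is finitely
representable.

By James' characterization of superreflexivity \cite{Jam72}, for each $k$
there are $x_1,\dots,x_k\in B_X$ and $f_1,\dots,f_k\in B_{X^*}$ with
$f_i(x_j)=\frac12\1_{\{i\le j\}}$. Enumerate $\Q$, relabel the $k$th system in
an order-preserving way by the first $k$ rationals, and pass to the
ultrapower. We get $x_t\in B_U$ and $f_s\in B_{U^*}$ with
\[f_s(x_t)=\tfrac12\1_{\{s\le t\}}\qquad(s,t\in\Q).\]
Apply Theorem \ref{T:HM} with $G=U^*$ to obtain a space $Z$ which contains all
$f_s$ and a countable set of functionals $1$-norming $U_0$.

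The space $Z^*$ is isometric to a subspace of $U^{**}$. By local reflexivity
\cite{LR69} it is finitely representable in $U$, and hence in $X$. The
evaluation map $U\to Z^*$ is isometric on $U_0$, so $Z^*$ contains $Y$, and
$X$ is finitely representable in $Z^*$. For $\tau\in\R$ let $y_\tau\in Z^*$ be
a weak$^*$ cluster point of the images of $x_t$ as $t\downarrow\tau$. Then
$y_\tau(f_s)=\frac12\1_{\{s\le\tau\}}$, so $\|y_\tau-y_{\tau'}\|\ge\frac12$
for $\tau\ne\tau'$. This proves (a).

In (b), finite representability gives $\cf_X(M)\le c_{Z^*}(M)$ for all
admissible $Z$. Suppose that $D=\cf_X(M)<\infty$. Embed the first $k$ points
of a dense sequence of $M$ into $X$ by a noncontracting $(D+1/k)$-Lipschitz
map which sends the first point to $0$. These maps induce an embedding of $M$
into $U$ with distortion at most $D$. Now apply (a) to the closed linear span
of its image. \hfill$\Box$

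\section{Proof of Theorem \ref{T:Profile}}

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants only,
and $|\cdot|$ is the Euclidean norm.

\subsection{The spaces $X_q$ and exponents}\label{S:Exponent}

A basis $\{e_i\}$ is {\it ESA} if the norm of $\sum a_ie_i$ is unchanged when
two adjacent coefficients $(a_k,a_{k+1})$ with $a_ka_{k+1}\ge0$ are
{\it merged}, that is, replaced by $(a_k+a_{k+1},0)$. By
\cite[Lemma 1]{BS76}, this holds if and only if merging arbitrary adjacent
coefficients never increases the norm, and it implies that inserting zero
coefficients does not change the norm. For each non-superreflexive $X$, some
space with an ESA basis is finitely representable in $X$ (\cite{BS75}; see
also \cite[Section 2]{Ost15}).

The function $V_t$ is convex and even, and it vanishes when $t\ge\|x\|_s$.
Moreover
\begin{gather*}
\|x\|_s-t\le V_t(x)\le\|x\|_1,\qquad
V_{\alpha t}(\alpha x)=\alpha V_t(x)\quad(\alpha>0),\\
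V_{t+t'}(x+y)\le V_t(x)+V_{t'}(y).
\end{gather*}
Thus $\|x\|_{X_q}^q$ is convex, even and $q$-homogeneous, and
\begin{equation}\label{E:Compare}
\frac{\|x\|_s^q}{q(q-1)}\le\|x\|_{X_q}^q\le\|x\|_1^q,\qquad
\int_0^\infty V_{\alpha t}(x)\,t^{q-2}dt=\alpha^{1-q}\|x\|_{X_q}^q.
\end{equation}
So we do have a norm. Neither merging nor restriction to an initial interval
increases $V_t$, so the unit vectors form an ESA basis of $X_q$. They are
bounded and the functional $\sum x_i$ is continuous, so they have no weakly
convergent subsequence. Hence $X_q$ is nonreflexive.

\begin{remark}
Let $E(t,x)=\inf\{\|y\|_1:\|x-y\|_s\le t\}$. Clearly $V_t(x)\le E(t,x)$.
Conversely, cut off successive intervals $I$, ending each as soon as
$|x(I)|\ge2t$, and let $y$ have the entry $x(I)$ at the end of each $I$. This
gives $E(4t,x)\le2V_t(x)$. By \cite[Theorem 7.1.7]{BL76}, passing to partial
sums identifies $X_q$ isomorphically with a subspace of
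$(v_1,\ell_\infty)_{1-1/q,\,q}$, where $v_1$ is the space of sequences of
bounded variation. For $q>2$ this interpolation space has type 2 and cotype
$q$ \cite{PX87}. We use this remark only for the statements about type and
cotype.
\end{remark}

\begin{lemma}\label{L:Exponent}
Every non-superreflexive space has an exponent, and $q$ is an exponent of
$X_q$.
\end{lemma}

\begin{proof}
Let $\{e_i\}$ be an ESA basis of a space finitely representable in $X$, and
let $u_i=e_{2i-1}-e_{2i}$. By Krivine's theorem \cite{Kri76} there is
$r\in[1,\infty]$ such that for each $k$ there are successive blocks
$v_l=\sum_{i\in A_l}\alpha_iu_i$, $l\le k$, with
\begin{equation}\label{E:Krivine}
\|\beta\|_r\le\Big\|\sum_l\beta_lv_l\Big\|\le2\|\beta\|_r.
\end{equation}
Let the coefficient sequence of $S_0(x^1,\dots,x^k)$ be the concatenation,
over $l\le k$ and $i\in A_l$, of the strings
$\alpha_i\big(x^l_1,\dots,x^l_m,-\sum_hx^l_h\big)$.

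If each $x^l$ has at most one nonzero entry $\beta_l$, then
$\|S_0x\|=\|\sum\beta_lv_l\|$. By convexity,
$\|S_0x\|\le2\|(\|x^l\|_1)\|_r$ for all $x$. On the other hand, each $x^l$ has
a partial sum $\beta_l$ with $|\beta_l|\ge\|x^l\|_s/2$. Merging turns the
above string into $\alpha_i(\beta_l,-\beta_l)$, up to zeros, so
$\|S_0x\|\ge\frac12\|(\|x^l\|_s)\|_r$. It remains to transfer $2S_0$ to $X$
with distortion at most $5/4$.

In $X_q$, the partial sums of $x=\sum\beta_lu_l$ are
$0,\beta_1,0,\beta_2,\dots$. A family of disjoint intervals uses each of them
at most twice, so
\[\sum_l(|\beta_l|-t)_+\le V_t(x)\le2\sum_l(|\beta_l|-t/2)_+.\]
Integrating, we see that \eqref{E:Krivine} holds with $r=q$ and
$v_l=(q(q-1))^{1/q}u_l$.
\end{proof}

\subsection{Reduction to a single peak}

For $2<p<\infty$, $A>0$ and $n\in\N$, consider the {\it peak}
\[\pi(r)=A\,n^{-\left|\frac1p-\frac1{\max(r,2)}\right|},\qquad1\le r<\infty.\]

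\begin{proposition}\label{P:Peak}
For each peak $\pi$ there are finite metric spaces $F_1,F_2,\dots$ such that

{\rm(a)} $\sup_Nc_X(F_N)\lesssim\max(1,\pi(r))$ if $X$ has exponent
$r<\infty$;

{\rm(b)} $\sup_Nc_{X_q}(F_N)\ge\pi(q)/18$ for $2<q<\infty$.
\end{proposition}

Let us deduce Theorem \ref{T:Profile}. If $A<\Omega(p)$, then $\Omega>A$ in a
neighborhood of $p$, and for large $n$ the peak is at most 1 outside this
neighborhood. So on $(2,\infty)$ the function $\Omega$ is the supremum of the
peaks which are at most $\Omega$ on $[1,\infty)$. Peaks are continuous, so by
the Lindel\"of property countably many of them have the same supremum. List
all the corresponding finite spaces as $M_1,M_2,\dots$, rescaled so that $M_k$
has diameter at most $2^{-k}$. Let $M_0$ be the completion of $D_\omega$; it
is compact and has diameter 1.

Let $M$ be the disjoint union of all $M_k$ and a point $*$. For $x\in M_k$ put
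$d(x,y)=2^{-k}$ if $y=*$ or $y\in M_l$ with $l>k$. Then $M$ is a compact
metric space, and the lower bound in Theorem \ref{T:Profile}(a) holds.

Suppose that each $M_k$ has an embedding $f_k$ into $X$ with distortion at
most $D$. We may take $f_k$ to be $1$-Lipschitz with $0$ in its image. Fix a
unit vector $v\in X$, and put $f(*)=0$ and $f=f_k+2^{2-k}v$ on $M_k$. For
$x,y$ as above,
\[\tfrac12\,2^{-k}\le\|f(x)-f(y)\|\le5\cdot2^{-k},\]
so $f$ has distortion at most $10D$. The same argument applies to finite
subsets of $M$. Hence (b) and (c), and with them the upper bound in (a),
follow from Proposition \ref{P:Peak}(a) and Theorem \ref{T:Diamond}. If
$r=\infty$ we use instead that $X$ contains every $\ell_\infty^k$, and so
every finite metric space, with distortion at most 5.

It remains to prove Proposition \ref{P:Peak}.

\subsection{Construction of the spaces $F_N$}

The idea is as follows. There will be $n$ kinds of pairs of points, and a pair
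of kind $g$ can be separated only by functions of $\lambda\cdot a$, where $a$
is the position on a sheet and $\lambda$ belongs to a prescribed set
$\Lambda_g$. An embedding may use vectors common to all the $\Lambda_g$, which
is cheap when $r<p$, or one private vector for each $g$, which is cheap when
$r>p$.

Let $d=n+2$. Choose rational numbers $K_1\in[An^{1/p},2An^{1/p}]$ and
$K_2\in[An^{-1/p},2An^{-1/p}]$. For $g=1,\dots,n$ put
\[b_g=e_{n+1}+\tfrac gn\,e_{n+2},\qquad
\Lambda_g=\{K_1e_1,\dots,K_1e_n,K_2b_g\}\subset\R^d.\]

\begin{lemma}\label{L:W}
There are $\gamma\in(0,1]$ and nonempty finite sets $W_g\subset\Q^d$ such that
$|z|>1$ and $|\lambda\cdot z|>1$ for all $z\in W_g$ and $\lambda\in\Lambda_g$,
and such that the functions $w_g(v)=\min_{z\in W_g}|v\cdot z|+\gamma|v|$
satisfy, for $v\in\R^d$ and $t>0$,
\begin{equation}\label{E:Cert}
\sum_{g=1}^n(w_g(v)-t)_+\le
n\sum_{i=1}^d\Big(\frac{2|v_i|}{K_1}-t\Big)_+
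+\Big(\frac{2|v_{n+1}|}{K_2}-t\Big)_+.
\end{equation}
\end{lemma}

\begin{proof}
Take disjoint open cones $U_g\ni\pm b_g$. Fix $g$ and a unit vector $v$. If
$v$ is parallel to some $\lambda_0\in\Lambda_g$, consider the hyperplane
$\{z:\lambda_0\cdot z=3/2\}$; otherwise consider $v^\perp$. Moving far along
this hyperplane in a generic direction, we find $z$ with $|z|>1$ and
$|\lambda\cdot z|>1$ for all $\lambda\in\Lambda_g$. It satisfies
\[|v\cdot z|<2\|v\|_\infty/K_1,\quad\text{or else}\quad
v\in U_g\ \text{ and }\ |v\cdot z|<2|v_{n+1}|/K_2.\]
These conditions are open. So $z$ may be taken rational, and the same $z$
serves a neighborhood of $v$, with a positive margin in the inequality.
Compactness of the sphere gives $W_g$ and $\gamma$ such that for every $v$
either $w_g(v)\le2\|v\|_\infty/K_1$, or $v\in U_g$ and
$w_g(v)\le2|v_{n+1}|/K_2$. The second case occurs for at most one $g$, and
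\eqref{E:Cert} follows.
\end{proof}

Let $W=\bigcup_gW_g$. Choose $c\in\Q^d$ with coordinates so large that
$c,c+z\in[1,\infty)^d$ for all $z\in W$, and $\lambda\cdot c\ge1$ for all
$\lambda\in\bigcup_g\Lambda_g$. Let $R$ be an upper bound for $|c|$, $|z|$ and
$|c+z|$, $z\in W$. Let $P\ge d$ be an integer such that the lattice
$\Gamma'=P^{-1}\Z^d$ contains $c$, $W$ and all $\Lambda_g$. Choose an integer
\begin{equation}\label{E:L}
L\ge6Pd(R+1)\max(10d,K_1,2K_2),
\end{equation}
and put $\Gamma=PL\Z^d$ and $B=4P^2L$. Then
$\Gamma\subset\Gamma'\subset B^{-1}\Gamma$, every point of $\R^d$ is within
distance $1/2$ of $\Gamma'$, and $\lambda\cdot\Gamma\subset L\Z$ for
$\lambda\in\Gamma'$.

Let $\Sigma=\{0\}\cup\{(g,z):1\le g\le n,\ z\in W_g\}$. We say that $j=(g,z)$
is of {\it kind} $g$, and that $j=0$ is of kind $0$. For $j=(g,z)$ and
$a\in\R^d$ put
\begin{gather*}
\kappa_j(a)=\min\big(1,\dist(a,\{0,c,c+z\}+\Gamma)\big),\qquad
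\beta(a)=\big(1-\dist(a,c+\Gamma)\big)_+,\\
\xi_j(a)=\kappa_j(a)e_j+\beta(a)e_g\in\ell_\infty(\Sigma\sqcup\{1,\dots,n\}).
\end{gather*}
Put also $\kappa_0=0$ and $\xi_0=0$. The maps $\xi_j$ are $1$-Lipschitz and
$\Gamma$-periodic, they vanish on $\Gamma$, and
\begin{equation}\label{E:Glue}
\xi_{(g,z)}(c+z)=0,\qquad\xi_{(g,z)}(c)=e_g.
\end{equation}
For $x=(a,\sigma)$ and $y=(b,\tau)$ in $\R^d\times\Sigma^N$, where
$\sigma=(\sigma_0,\dots,\sigma_{N-1})$, define
\[\rho(x,y)=\max\Big\{|a-b|,\ \max_{0\le k<N}
B^{-k}\big\|\xi_{\sigma_k}(B^ka)-\xi_{\tau_k}(B^kb)\big\|_\infty\Big\}.\]
Let $Q=[0,PL]^d$. The space $F_N$ is $(Q\cap B^{-N}\Gamma)\times\Sigma^N$ with
the pseudometric $\rho$, points at distance zero being identified.

If $\sigma=\tau$, then $\rho(x,y)=|a-b|$. For $j\ne j'$ let
$\Delta_{jj'}(a)=\|\xi_j(a)-\xi_{j'}(a)\|_\infty$. This equals
$\max(\kappa_j,\kappa_{j'})$ if $j$ and $j'$ are of the same kind, and
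$\max(\kappa_j,\kappa_{j'},\beta)$ otherwise. If $k$ is the first index with
$\sigma_k\ne\tau_k$, put $\Delta=B^{-k}\Delta_{\sigma_k\tau_k}(B^kb)$. Then
\begin{equation}\label{E:Rho}
\dist(b,B^{-k}\Gamma')\le\Delta,\qquad
\rho(x,y)\le|a-b|+\Delta\le3\rho(x,y).
\end{equation}
The first inequality holds because $\kappa_j\ge\dist(\cdot,\Gamma')$ for
$j\ne0$. It shows that, when $a=b$, a term of $\rho$ with index $l>k$ is at
most $\dist(b,B^{-l}\Gamma)\le\Delta$. The other two inequalities now follow
since the $\xi_j$ are $1$-Lipschitz.

\subsection{The upper estimate}

A {\it profile} is a continuous $L$-periodic function
$\varphi:\R\to[0,\infty)$ with $\varphi(0)=0$ which has slope $0$, $1$ or $-1$
on each cell of $(2P^2)^{-1}\Z$.

\begin{lemma}\label{L:Curves}
Given profiles $\{\varphi_j\}_{j\in\Sigma}$, there are maps
$\zeta_\sigma:\R\to\R^{2^N}$, $\sigma\in\Sigma^N$, which are $1$-Lipschitz for
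$\|\cdot\|_1$ and have the following properties. The coordinates of
$\zeta_\sigma(t)$ add up to $t$. If $k$ is the first index with
$\sigma_k\ne\tau_k$, and $j=\sigma_k$, $j'=\tau_k$, then
\begin{align}
\|\zeta_\sigma(t)-\zeta_\tau(t)\|_1&=B^{-k}|\varphi_j(B^kt)-\varphi_{j'}(B^kt)|
&&\text{if }B^kt\in P^{-2}\Z,\label{E:CurveUp}\\
\|\zeta_\sigma(t)-\zeta_\tau(t)\|_s&\ge\tfrac12B^{-k}\varphi_j(B^kt)
&&\text{if }\varphi_{j'}\equiv0.\label{E:CurveLow}
\end{align}
\end{lemma}

\begin{proof}
Obtain $\tilde\varphi_j$ from $\varphi_j$ by subtracting
$\dist(t,(2P^2)^{-1}\Z)$ on each cell where $\varphi_j$ is constant. The
derivative $\ep_j$ of $\tilde\varphi_j$ takes the values $\pm1$, has period
$L$ and mean zero, and is constant on the cells of $LB^{-1}\Z$. Index the unit
vectors of $\R^{2^N}$ by $\{\pm1\}^N$ in lexicographic order, and put
\[\zeta_\sigma(t)=\int_0^t
e_{(\ep_{\sigma_0}(s),\,\ep_{\sigma_1}(Bs),\,\dots,\,
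\ep_{\sigma_{N-1}}(B^{N-1}s))}\,ds.\]
On each cell of $LB^{-l}\Z$ the signs with index less than $l$ are constant,
and the remaining signs are jointly uniformly distributed. Hence
$\zeta_\sigma=\zeta_\tau$ on $LB^{-k}\Z$.

Let $t_0\le t$ be the last point of this lattice. During $[t_0,t]$ the sign
with index $k$ in $\zeta_\sigma$ equals $\pm1$ for a total time
$\frac12\big(t-t_0\pm B^{-k}\tilde\varphi_j(B^kt)\big)$, and similarly for
$\zeta_\tau$. So $\zeta_\sigma(t)-\zeta_\tau(t)$ is supported on two
lexicographic intervals, and its sums over them are
$\pm\frac12B^{-k}(\tilde\varphi_j-\tilde\varphi_{j'})(B^kt)$. If
$\varphi_{j'}\equiv0$, then $\tilde\varphi_j-\tilde\varphi_{j'}\ge\varphi_j$,
and we get \eqref{E:CurveLow}. If $B^kt\in P^{-2}\Z$, then the vector is
constant on each of the two intervals, and the modified profiles agree with
the original ones at $B^kt$. This gives \eqref{E:CurveUp}.
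\end{proof}

\begin{lemma}\label{L:Measure}
Let $1\le r<\infty$ and $A_r=\max(1,3\pi(r))$. There is a finitely supported
measure $\mu$ on pairs $(\lambda,\{\varphi_j\}_{j\in\Sigma})$, where
$\lambda\in\Gamma'$ and the $\varphi_j$ are profiles, such that for all
$a\in\R^d$ and $j\ne j'$, with norms in $L_r(\mu)$,
\begin{gather}
\|\lambda\cdot a\|\asymp|a|,\qquad
\|\varphi_j(\lambda\cdot a)-\varphi_{j'}(\lambda\cdot a)\|
\lesssim\Delta_{jj'}(a),\label{E:MuUp}\\
\|\1_{\{\varphi_{j'}\equiv0\}}\varphi_j(\lambda\cdot a)\|
+\|\1_{\{\varphi_j\equiv0\}}\varphi_{j'}(\lambda\cdot a)\|
\gtrsim\Delta_{jj'}(a)/A_r.\label{E:MuLow}
\end{gather}
\end{lemma}

\begin{proof}
The measure is the sum of two parts. The first accounts for the functions
$\kappa_j$, and the second for $\beta$.\medskip

{\it First part.} Let $G$ be a standard Gaussian vector in $\R^d$, and let
$\lambda$ be the point of $\Gamma'$ nearest to $G/\sqrt r$. Let $\nu_1$ be the
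restriction of the law of $\lambda$ to $\{|\lambda|\le10d\}$. Then
$\|\lambda\cdot a\|_{L_r(\nu_1)}\le\frac32|a|$. For some absolute
$c_0\in(0,\frac12]$ and all $v_1,v_2,v_3\in\R^d$,
\begin{equation}\label{E:Three}
\nu_1\{\lambda:|\lambda\cdot v_i|\ge|v_i|/2\text{ for }i=1,2,3\}\ge c_0^r.
\end{equation}
Indeed, take a three-dimensional subspace containing the $v_i$. Each band
$|x\cdot v_i|<|x||v_i|/4$ covers at most a quarter of its sphere, so the
subspace contains $x_0$ with $|x_0|=8$ and $|x_0\cdot v_i|\ge2|v_i|$ for all
$i$. The projection of $G/\sqrt r$ onto the subspace is within distance 1 of
$x_0$ with probability $\gtrsim e^{-81r/2}$. Independently, the orthogonal
component has length at most $2\sqrt d$ with probability at least $3/4$. This
proves \eqref{E:Three}.

Let $\nu_2$ be the uniform probability on $P^{-1}\{0,1\}^d$; its support lies
in the unit ball. For $j=(g,z)$ consider the profile
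\[\chi_j(t)=\min\big(1,\dist(t,\{0,\lambda\cdot c,\lambda\cdot(c+z)\}+L\Z)\big),\]
and let $\chi_0=0$. We claim that
\begin{equation}\label{E:Chi}
\|\chi_j(\lambda\cdot a)\|_{L_r(\nu_1+\nu_2)}\asymp\kappa_j(a).
\end{equation}
The upper bound holds because
$\chi_j(\lambda\cdot a)\le\min(1,|\lambda\cdot(a-x)|)$ for each
$x\in\{0,c,c+z\}+\Gamma$. For the lower bound we may assume that
$\|a\|_\infty\le PL/2$. If $\|a\|_\infty\le2P(R+1)$, then \eqref{E:L} gives
$|\lambda\cdot(a-x)|\le L/2$ on the support of $\nu_1$ for $x=0,c,c+z$, and we
apply \eqref{E:Three} to the three vectors $a-x$. Otherwise
$\dist(a_i/P,L\Z)>2(R+1)$ for some $i$. Pair the points of $P^{-1}\{0,1\}^d$
which differ only in the $i$th coordinate. At least one point $\lambda$ of
each pair has $\dist(\lambda\cdot a,L\Z)\ge R+1$, and then
$\chi_j(\lambda\cdot a)=1$. This proves \eqref{E:Chi}.

To define the first part of $\mu$, distribute $\lambda$ according to
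$\nu_1+\nu_2$ and put $\varphi_j=\eta_j\chi_j$, where the $\eta_j$ are
independent and uniform on $\{0,1\}$. This part satisfies \eqref{E:MuUp}, and
it makes the left side of \eqref{E:MuLow} at least a constant multiple of
$\max(\kappa_j(a),\kappa_{j'}(a))$.\medskip

{\it Second part.} If $r\le p$, let $\nu_3$ be the uniform probability on
$\{K_1e_1,\dots,K_1e_n\}$. If $r>p$, let it be the counting measure on
$\{K_2b_1,\dots,K_2b_n\}$. The norm $\|\lambda\cdot a\|_{L_r(\nu_3)}$ is at
most $K_1n^{-1/\max(r,2)}|a|$ in the first case and $\sqrt2K_2n^{1/r}|a|$ in
the second. So in both cases
\[\|\lambda\cdot a\|_{L_r(\nu_3)}\le A_r|a|,\qquad
\nu_3(\Lambda_g)=1\quad\text{for all }g.\]
Distribute $\lambda$ according to $A_r^{-r}\nu_3$, and take independent
uniform $\eta_1,\dots,\eta_n\in\{0,1\}$. Put $\varphi_0=0$ and
\[\varphi_{(g,z)}(t)=\eta_g\1_{\{\lambda\in\Lambda_g\}}
\big(1-\dist(t-\lambda\cdot c,L\Z)\big)_+.\]
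Let $j=(g,z)$. For $\lambda\in\Lambda_g$, both $|\lambda\cdot c|$ and
$|\lambda\cdot z|$ lie in $[1,L/2]$. So $\varphi_j$ is a profile, and
$\varphi_j(\lambda\cdot a)=0$ for $a\in\{0,c+z\}+\Gamma$. Therefore, for this
part of $\mu$,
\[\|\varphi_j(\lambda\cdot a)\|\le\min\big(1,\dist(a,\{0,c+z\}+\Gamma)\big)
\le\kappa_j(a)+\beta(a).\]
Labels of the same kind have equal profiles in this part. Hence adding it
preserves \eqref{E:MuUp}.

It remains to show that the left side of \eqref{E:MuLow} is
$\gtrsim\beta(a)/A_r$ when $j=(g,z)$ and $j'$ is of another kind. Let
$\delta=\dist(a,c+\Gamma)$. If $\delta\ge1/2$, then $\beta(a)\le\kappa_j(a)$,
because $\beta$ is $1$-Lipschitz and vanishes on $\{0,c+z\}+\Gamma$. In this
case the first part suffices. If $\delta<1/2$, then $\kappa_j(a)=\delta$.
Comparing $a$ with the nearest point of $c+\Gamma$, we get for the second part
\[\|\1_{\{\varphi_{j'}\equiv0\}}\varphi_j(\lambda\cdot a)\|
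\ge\frac1{4A_r}-\kappa_j(a).\]
Together with the first part, this gives \eqref{E:MuLow}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Peak}{\rm(a)}]
Apply Lemma \ref{L:Curves} at each point of the support of $\mu$, and let
$f(a,\sigma)=\zeta_\sigma(\lambda\cdot a)\in L_r(\mu;\R^{2^N})$. Write
$\|\cdot\|_{r,1}$ and $\|\cdot\|_{r,s}$ for the norms on this space coming
from $\|\cdot\|_1$ and $\|\cdot\|_s$. For $x=(a,\sigma)$ and $y=(b,\tau)$ we
have, by \eqref{E:MuUp},
\[\|f(a,\sigma)-f(b,\sigma)\|_{r,1}\lesssim|a-b|\lesssim\|f(x)-f(y)\|_{r,s};\]
the second inequality comes from the sum of all coordinates.

Let $\sigma\ne\tau$, and let $k$ and $\Delta$ be as in \eqref{E:Rho}. Choose
$b'\in B^{-k}\Gamma'$ with $|b-b'|\le\Delta$. By \eqref{E:CurveUp} and
\eqref{E:MuUp},
\[\|f(b',\sigma)-f(b',\tau)\|_{r,1}\lesssim
B^{-k}\Delta_{\sigma_k\tau_k}(B^kb')\le3\Delta.\]
By \eqref{E:CurveLow} and \eqref{E:MuLow},
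$\|f(b,\sigma)-f(b,\tau)\|_{r,s}\gtrsim\Delta/A_r$. The triangle inequality
and \eqref{E:Rho} now give, for all $x$ and $y$,
\[\rho(x,y)/A_r\lesssim\|f(x)-f(y)\|_{r,s}\le\|f(x)-f(y)\|_{r,1}
\lesssim\rho(x,y).\]
After absorbing the weights of $\mu$ into the coordinates, compose $f$ with
the map $S$ from the definition of an exponent.
\end{proof}

\subsection{A substitute for uniform convexity in $X_q$}

Fix $q\in(2,\infty)$ and write $\|\cdot\|$ for the norm of $X_q$. We identify
$\R^m$ with the span of the first $m$ unit vectors. None of the constants
below depends on $m$.

For $Y:\{1,\dots,m\}\to\R^d$, define $Y(I)$ and $V_t(Y)$ as in the scalar
case, using the Euclidean norm. For $z\in\R^d$ let $Y\cdot z\in\R^m$ be the
sequence of inner products. Let $\cB$ be the convex set of all $Y$ with
$\|Y\cdot e_i\|\le1$ for $i=1,\dots,d$. Since
$V_t(Y)\le\sum_iV_{t/d}(Y\cdot e_i)$, we get from \eqref{E:Compare} that
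\begin{equation}\label{E:Vector}
\int_0^\infty V_{\alpha t}(Y)\,t^{q-2}dt\le\alpha^{1-q}d^q\qquad(Y\in\cB).
\end{equation}
Put $\theta=\gamma/(12R^2)$ and
$\psi_t(v)=\sqrt{|v|^2+\theta^2t^2}-2\theta t$. This function is smooth and
strictly convex on $\R^d$, and
\begin{equation}\label{E:Psi}
|v|-2\theta t\le\psi_t(v)\le|v|-\theta t.
\end{equation}
Define
\[\Phi_t(Y)=\max_{\cP}\sum_{I\in\cP}\psi_t(Y(I)),\qquad
\Phi(Y)=\int_0^\infty\Phi_t(Y)\,t^{q-2}dt,\]
where $\cP$ is either a partition of $\{1,\dots,m\}$ into intervals or the
empty family. These functions are convex, and $0\le\Phi_t\le V_{\theta t}$.
Thus $0\le\Phi\le\theta^{1-q}d^q$ on $\cB$.

\begin{lemma}\label{L:Rigid}
For all $\nu\in\N$ and $\delta>0$ there is $\ep>0$ with the following
property. Let $Y_1,\dots,Y_\nu\in\cB$ have mean $T$, and suppose that
\begin{equation}\label{E:Jensen}
\frac1\nu\sum_{i=1}^\nu\Phi(Y_i)\le\Phi(T)+\ep.
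\end{equation}
Let $\cP_t$ be the first family, in a fixed enumeration, at which $\Phi_t(T)$
is attained. Let $1\le g\le n$ and $u\in\R^m$. Suppose that for each
$z\in W_g$ there are $Y_z,Y_z'$ in the convex hull of the $Y_i$ with
$\|u-(Y_z-Y'_z)\cdot z\|\le\delta$. Then
\[9^{1-q}\|u\|^q\le
2\int_0^\infty\sum_{I\in\cP_t}\big(w_g(T(I))-t\big)_+\,t^{q-2}dt
+3|W|\delta^q.\]
\end{lemma}

\begin{proof}
{\it Step 1.} For $Y$ in the convex hull put
\[G_t(Y)=\Phi_t(Y)-\sum_{I\in\cP_t}\psi_t(Y(I))\ge0,\qquad
H_t(Y)=G_t(Y)+\sum_{I\in\cP_t}|Y(I)-T(I)|.\]
We show that, if $\ep$ is small enough, then for all such $Y$
\begin{equation}\label{E:Small}
\int_0^\infty H_t(Y)\,t^{q-2}dt\le\theta\delta^q/2.
\end{equation}

Let $E_t(y,v)=\psi_t(y)-\psi_t(v)-\nabla\psi_t(v)\cdot(y-v)\ge0$. The
expression
\begin{multline*}
G_t(Y)+\sum_{I\in\cP_t}E_t(Y(I),T(I))\\
=\Phi_t(Y)-\Phi_t(T)-\sum_{I\in\cP_t}\nabla\psi_t(T(I))\cdot(Y(I)-T(I))
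\end{multline*}
is nonnegative and convex in $Y$. On the convex hull it is therefore at most
the sum of its values at the $Y_i$. This sum is
$b(t)=\sum_i(\Phi_t(Y_i)-\Phi_t(T))$, and
$\int_0^\infty b(t)t^{q-2}dt\le\nu\ep$.

For each $h\ge1$ there is $C_h\ge1$ such that, for all $y,v\in\R^d$ and $t>0$,
\[|y-v|\le t/h+C_hE_t(y,v)+4(|v|-ht)_++4(|y|-ht)_+.\]
By homogeneity it suffices to check this for $t=1$. If $\max(|y|,|v|)>2h$, the
last two terms suffice. Otherwise we use compactness and strict convexity.

Since $\Phi_t(T)\ge0$, \eqref{E:Psi} gives
$|\cP_t|\,\theta t/2\le V_{\theta t/2}(T)$. Hence
\[H_t(Y)\le C_hb(t)+\frac2{\theta h}V_{\theta t/2}(T)+4V_{ht}(T)+4V_{ht}(Y).\]
By \eqref{E:Vector}, the integral in \eqref{E:Small} is at most
$C_h\nu\ep+d^q\big((2/\theta)^qh^{-1}+8h^{1-q}\big)$. We get \eqref{E:Small}
by choosing first $h$ and then $\ep$.\medskip

{\it Step 2.} Put $u_z=(Y_z-Y_z')\cdot z$ and
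$H(t)=\sum_{z\in W_g}(H_t(Y_z)+H_t(Y'_z))$. We prove that for every $t>0$
\begin{equation}\label{E:Pointwise}
V_{9t}(u)\le2\sum_{I\in\cP_t}\big(w_g(T(I))-t\big)_+
+2\sum_{z\in W_g}V_t(u-u_z)+\frac{H(t)}\theta.
\end{equation}
The lemma follows by integration, in view of \eqref{E:Compare} and
\eqref{E:Small}. We shall use the fact that $k\ge1$ disjoint subintervals of
an interval can be completed to a partition of it into at most $3k$ intervals.

Suppose first that $\cP_t$ is empty, so that $H_t=\Phi_t$. For any $k\ge1$
disjoint intervals $J$, \eqref{E:Psi} gives
$\sum_J|Y(J)|\le H_t(Y)+6k\theta t$. Hence $\sum_J|u_z(J)|\le RH(t)+kt$, and
so $V_{2t}(u)\le RH(t)+V_t(u-u_z)$. This implies \eqref{E:Pointwise}.

Now suppose that $\cP_t$ is a partition. For $I\in\cP_t$ let $G^I(Y)$ be the
maximum of $\sum_J\psi_t(Y(J))-\psi_t(Y(I))$ over the partitions of $I$ into
intervals $J$. Then $G^I(Y)\ge0$ and $\sum_IG^I(Y)\le G_t(Y)$. Let $h_I$ be
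the sum of $G^I(Y)+|Y(I)-T(I)|$ over the $2|W_g|$ sequences $Y_z,Y'_z$. Thus
$\sum_Ih_I\le H(t)$.

Fix $I\in\cP_t$, let $v=T(I)$, and choose $z\in W_g$ minimizing $|v\cdot z|$.
Let $U\subset I$ be a union of $k\ge1$ disjoint intervals, and put
$s=h_I+3k\theta t$. For $Y\in\{Y_z,Y'_z\}$ and $y=Y(U)$, completing $U$ to a
partition of $I$ gives
\[|y|+|Y(I)-y|\le|Y(I)|+G^I(Y)+6k\theta t.\]
Hence $|y|+|v-y|\le|v|+2s$. This forces $y$ to be close to the segment
$[0,v]$. Indeed, if $\alpha\in[0,1]$ satisfies $|y|=\alpha(|y|+|v-y|)$, then
\[|y-\alpha v|^2=\alpha(1-\alpha)\big((|y|+|v-y|)^2-|v|^2\big)\le s|v|+s^2,\]
and so
\[|y-\alpha v|\le s+\sqrt{s|v|}\le\frac{2R}\gamma\,s+\frac\gamma{2R}\,|v|.\]
Applying this to both $Y_z$ and $Y'_z$, and using $|z|\le R$, we get
\[|u_z(U)|\le|v\cdot z|+\gamma|v|+\frac{4R^2}\gamma\,s
=w_g(v)+kt+\frac{h_I}{3\theta}.\]
Given $k\ge1$ disjoint intervals $J\subset I$, apply this separately to the
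union of those with $u_z(J)\ge0$ and to the union of the others. We obtain
$\sum_J|u_z(J)|\le2w_g(v)+kt+2h_I/(3\theta)$. Writing $V^I$ for the truncated
variation computed with subintervals of $I$, we conclude that
$V^I_{3t}(u_z)\le2(w_g(v)-t)_++2h_I/(3\theta)$. Therefore
\begin{equation}\label{E:Cell}
V^I_{4t}(u)\le2\big(w_g(T(I))-t\big)_++\frac{2h_I}{3\theta}
+\sum_{z\in W_g}V^I_t(u-u_z).
\end{equation}

Finally, every interval is the disjoint union of at most two intervals, each
contained in a member of $\cP_t$, and at most one interval which is a union of
members of $\cP_t$. Splitting the threshold $9t$ as $4t+4t+t$, we get for any
fixed $z\in W_g$
\[V_{9t}(u)\le\sum_{I\in\cP_t}V^I_{4t}(u)+V_t(u-u_z)+\sum_{I\in\cP_t}|u_z(I)|.\]
Here $|u_z(I)|\le Rh_I\le h_I/(3\theta)$. Together with \eqref{E:Cell} this
proves \eqref{E:Pointwise}.
\end{proof}

\subsection{The lower estimate}

We now prove Proposition \ref{P:Peak}(b). Define $\delta$ by
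$3|W|\delta^q=(2/\pi(q))^q$.\medskip

{\it Claim.} There is $\ell\ge1$ such that for every Lipschitz map
$F:Q\to\R^m$ with $\nabla F\in\cB$ almost everywhere, and every $z\in W$,
\[\|F(c+z)-F(c)-Y\cdot z\|\le\delta/2\]
for some convex combination $Y$ of the averages of $\nabla F$ over the cubes
of the grid $B^{-\ell}\Gamma$ in $Q$.\medskip

To see this, let $0<\eta\le1$. Let $\phi$ be the density of $c+sz+x$, where
$(s,x)$ is uniform on $[0,1]\times[0,\eta]^d$; it is supported in $Q$. The
vector $(\int\phi\,\nabla F)\cdot z$ is the average over $x$ of
$F(c+z+x)-F(c+x)$, so it is within $2d\eta$ of $F(c+z)-F(c)$. For large
$\ell$, the conditional expectation $\phi_\ell$ of $\phi$ with respect to the
grid satisfies $\|\phi-\phi_\ell\|_{L_1}\le\eta$ for every $z\in W$. Then
$Y=\int\phi_\ell\nabla F$ gives a total error of at most $(2+R)d\eta$. Taking
$\eta$ small proves the claim.\medskip

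Let $\ep$ be given by Lemma \ref{L:Rigid} for this $\delta$ and
$\nu=(B^d|\Sigma|)^\ell$. Let $N$ be a multiple of $\ell$ with
$N/\ell\ge\theta^{1-q}d^q/\ep$, and let $D>c_{X_q}(F_N)$. Finitely supported
sequences are dense in $X_q$, so for some $m$ there is $f:F_N\to\R^m$ with
\[\rho(x,y)/D\le\|f(x)-f(y)\|\le\rho(x,y).\]
For each $\sigma$, extend $f(\cdot,\sigma)$ to $Q$ so that it is affine in
each variable on each cube of $B^{-N}\Gamma$. The partial derivatives are
convex combinations of difference quotients along edges of the grid. Hence
$\nabla f\in\cB$ almost everywhere.

Give $Q\times\Sigma^N$ the uniform probability. Let $\mathcal F_k$ be the
algebra generated by the cubes of $B^{-k}\Gamma$ and by
$\sigma_0,\dots,\sigma_{k-1}$, and let
$T_k=\mathbb E(\nabla f\mid\mathcal F_k)$. The numbers $\mathbb E\Phi(T_k)$
lie in $[0,\theta^{1-q}d^q]$. By the choice of $N$ there is $k\le N-\ell$ with
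\[\mathbb E\Phi(T_{k+\ell})-\mathbb E\Phi(T_k)\le\ep.\]
So on some atom of $\mathcal F_k$ the values $Y_1,\dots,Y_\nu$ of $T_{k+\ell}$
and their mean $T=T_k$ satisfy \eqref{E:Jensen}.

This atom is given by a cube $a_0+B^{-k}Q$, with $a_0\in B^{-k}\Gamma$, and by
fixed labels $\sigma_0,\dots,\sigma_{k-1}$. For $j\in\Sigma$ and $a\in Q$, let
$f_j(a)$ be the average of $B^kf(a_0+B^{-k}a,\sigma)$ over all $\sigma$ which
have these initial labels and $\sigma_k=j$. Then $\nabla f_j\in\cB$, and the
averages of $\nabla f_j$ over the cubes of $B^{-\ell}\Gamma$ lie in the convex
hull of the $Y_i$.

For $a\in\Gamma'$ the labels with index greater than $k$ do not affect the
point $(a_0+B^{-k}a,\sigma)$ of $F_N$, since all $\xi_j$ vanish on $\Gamma$.
Thus \eqref{E:Glue} shows that, for $j=(g,z)$, we have $f_j(c+z)=f_0(c+z)$,
the vector $u^g=f_j(c)-f_0(c)$ does not depend on $z\in W_g$, and
$\|u^g\|\ge1/D$. In particular
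\[u^g=\big(f_0(c+z)-f_0(c)\big)-\big(f_{(g,z)}(c+z)-f_{(g,z)}(c)\big)
\qquad(z\in W_g).\]
By the claim, Lemma \ref{L:Rigid} applies to each $u^g$, with the same $T$ and
the same families $\cP_t$. Average its conclusion over $g$, and use
\eqref{E:Cert} and $\|T\cdot e_i\|\le1$. We get
\[9^{1-q}D^{-q}\le2d\Big(\frac2{K_1}\Big)^q+\frac2n\Big(\frac2{K_2}\Big)^q
+3|W|\delta^q.\]
Now $d\le3n$, $K_1n^{-1/q}\ge\pi(q)$ and $K_2n^{1/q}\ge\pi(q)$. So the right
side is at most $(6+2+1)(2/\pi(q))^q$, and $D\ge\pi(q)/18$. This completes the
proofs of Proposition \ref{P:Peak} and Theorem \ref{T:Profile}. \hfill$\Box$

\section{Proof of Proposition \ref{P:ESA}}\label{S:ESA}

Let $f_k(x)=\sum_{i\ge k}x_i$, and let $E$ be the space $X_3$ with the norm
\[\|x\|_E=\max\Big\{\sup_k|f_k(x)|,\ \tfrac13\|x\|_{X_3}\Big\}.\]
By \eqref{E:Compare} this is an equivalent norm, so $E$ has type 2. Merging
increases neither term, so the unit vector basis is ESA.

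For $l>k$ we have $\|e_l-2e_k\|_E=1$. Hence any finitely many of the closed
balls of radius 1 centered at the points $2e_k$ have a common point. If $E$
were isometric to a dual space, weak$^*$ compactness would give a point $x$
common to all of them. Then $f_k(x)\ge1$ for every $k$. This is impossible,
since the $f_k$ are uniformly bounded and tend to zero on each finitely
supported sequence. \hfill$\Box$

\begin{small}
\begin{thebibliography}{Bou86}

\bibitem[BL76]{BL76} J.~Bergh, J.~L\"ofstr\"om, {\it Interpolation Spaces. An
Introduction}, Springer, 1976.

\bibitem[Bou86]{Bou86} J.~Bourgain, The metrical interpretation of
superreflexivity in Banach spaces, {\it Israel J. Math.} {\bf 56} (1986),
222--230.

\bibitem[BS75]{BS75} A.~Brunel, L.~Sucheston, On $J$-convexity and some
ergodic super-properties of Banach spaces, {\it Trans. Amer. Math. Soc.}
{\bf 204} (1975), 79--90.

\bibitem[BS76]{BS76} A.~Brunel, L.~Sucheston, Equal signs additive sequences
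in Banach spaces, {\it J. Funct. Anal.} {\bf 21} (1976), 286--304.

\bibitem[Hei80]{Hei80} S.~Heinrich, Ultraproducts in Banach space theory,
{\it J. Reine Angew. Math.} {\bf 313} (1980), 72--104.

\bibitem[HM82]{HM82} S.~Heinrich, P.~Mankiewicz, Applications of ultrapowers
to the uniform and Lipschitz classification of Banach spaces, {\it Studia
Math.} {\bf 73} (1982), 225--251.

\bibitem[Jam72]{Jam72} R.\,C.~James, Some self-dual properties of normed
linear spaces, in: {\it Symposium on Infinite-Dimensional Topology}, Ann. of
Math. Studies {\bf 69}, 1972, 159--175.

\bibitem[JS09]{JS09} W.\,B.~Johnson, G.~Schechtman, Diamond graphs and
super-reflexivity, {\it J. Topol. Anal.} {\bf 1} (2009), 177--189.

\bibitem[Kri76]{Kri76} J.-L.~Krivine, Sous-espaces de dimension finie des
espaces de Banach r\'eticul\'es, {\it Ann. of Math.} {\bf 104} (1976), 1--29.

\bibitem[Laa00]{Laa00} T.\,J.~Laakso, Ahlfors $Q$-regular spaces with
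arbitrary $Q>1$ admitting weak Poincar\'e inequality, {\it Geom. Funct. Anal.}
{\bf 10} (2000), 111--123.

\bibitem[LR10]{LR10} J.\,R.~Lee, P.~Raghavendra, Coarse differentiation and
multi-flows in planar graphs, {\it Discrete Comput. Geom.} {\bf 43} (2010),
346--362.

\bibitem[LR69]{LR69} J.~Lindenstrauss, H.\,P.~Rosenthal, The $\mathcal L_p$
spaces, {\it Israel J. Math.} {\bf 7} (1969), 325--349.

\bibitem[Loc13]{Loc13} R.\,M.~\L ochowski, On a generalisation of the
Hahn--Jordan decomposition for real c\`adl\`ag functions, {\it Colloq. Math.}
{\bf 132} (2013), 121--138.

\bibitem[Ost14]{Ost14} M.\,I.~Ostrovskii, On metric characterizations of the
Radon-Nikod\'ym and related properties of Banach spaces, {\it J. Topol. Anal.}
{\bf 6} (2014), 441--464.

\bibitem[Ost15]{Ost15} M.\,I.~Ostrovskii, Connections between metric
characterizations of superreflexivity and the Radon-Nikod\'ym property for
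dual Banach spaces, {\it Canad. Math. Bull.} {\bf 58} (2015), 150--157;
arXiv:1406.0904.

\bibitem[OR17]{OR17} M.\,I.~Ostrovskii, B.~Randrianantoanina, A new approach
to low-distortion embeddings of finite metric spaces into non-superreflexive
Banach spaces, {\it J. Funct. Anal.} {\bf 273} (2017), 598--651.

\bibitem[Pis16]{Pis16} G.~Pisier, {\it Martingales in Banach Spaces},
Cambridge University Press, 2016.

\bibitem[PX87]{PX87} G.~Pisier, Q.~Xu, Random series in the real interpolation
spaces between the spaces $v_p$, in: {\it Geometrical Aspects of Functional
Analysis (1985/86)}, Lecture Notes in Math. {\bf 1267}, Springer, 1987,
185--209.

\bibitem[SY89]{SY89} B.~Sims, D.~Yost, Linear Hahn--Banach extension
operators, {\it Proc. Edinburgh Math. Soc.} {\bf 32} (1989), 53--57.

\end{thebibliography}
\end{small}

\end{document}
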